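# A short proof of the Fefferman–Stein inequality for Hausdorff content

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Chen–Claros inequality for the β-dimensional sharp maximal function. It works directly from the definition of Hausdorff content, and the only covering result it quotes is the elementary 5r-lemma. The proof needs a weaker hypothesis, covers all 0 < p < ∞, and gives a constant of the optimal order p. The same method gives a short proof of the Muckenhoupt–Wheeden inequality for Hausdorff content.

## 1. Introduction

Fix $0<\beta\le d$. Balls are open, and cubes have sides parallel to the axes. For arbitrary sets $E\subset\mathbb R^d$ and functions $g\ge0$, the Hausdorff content and the Choquet integral are
$$
H(E)=\inf\Big\{\sum_i r_i^\beta:\ E\subset\bigcup_iB(x_i,r_i)\Big\},\qquad
\int_E g\,dH=\int_0^\infty H(E\cap\{g>t\})\,dt .
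$$
We omit the usual normalizing factor $\omega_\beta$, which affects only constants. Write
$$
\langle g\rangle_B=\frac1{H(B)}\int_Bg\,dH,\qquad
\|g\|_p=\Big(\int_{\mathbb R^d} |g|^p\,dH\Big)^{1/p},\qquad
\|g\|_{p,\infty}=\sup_{t>0}t\,H(\{|g|>t\})^{1/p}.
$$
The maximal function and the sharp maximal function are
$$
Mf(x)=\sup_{r>0}\langle|f|\rangle_{B(x,r)},\qquad
M^\#_\beta f(x)=\sup_{Q\ni x}\inf_{c\in\mathbb R}\frac1{\ell(Q)^\beta}\int_Q|f-c|\,dH,
$$
where $Q$ ranges over cubes and $\ell(Q)$ is the side length.

### Previous results

Chen and Claros extended the classical inequality of Fefferman and Stein [7] as follows.

**Theorem A** ([4, Theorem 1.2]). *Let $0<p_0<\infty$. Let $f\in L^1_{\rm loc}(H)$, not necessarily measurable, satisfy*
$$
\sup_{0<t\le N}t^{p_0}H(\{Mf>t\})<\infty\qquad\text{for all }N>0 .
$$
*Then, with $C=C(p,d,\beta)$,*
$$
\|Mf\|_p\le C\|M_\beta^\#f\|_p
\qquad\text{and}\qquad
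\|Mf\|_{p,\infty}\le C\|M_\beta^\#f\|_{p,\infty},\tag{1}
$$
*the first for $p_0<p<\infty$ and the second for $p_0\le p<\infty$.*

Theirs is the only proof I know of. It establishes a good-λ inequality and uses:

- the equivalence of $H$ with a dyadic content;
- strong subadditivity of the dyadic content, and the resulting sublinearity of its integral;
- a comparison between $M$ and a dyadic maximal operator [5];
- the capacitary Calderón–Zygmund decomposition [6], at two heights;
- two applications of the Melnikov–Orobitg–Verdera packing lemma [12], and quasi-additivity of the integral over packed families.

The resulting constant grows exponentially in $p$. The later developments of the theory in [2, 9] also rest on packing conditions. (The paper [9] cites a submitted manuscript on weighted good-λ inequalities, which I have not seen.)

### What is new

The proof below uses none of these five ingredients, and no maximal theorem. It gives the following stronger statement.

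**Theorem 1.** *Let $f:\mathbb R^d\to[-\infty,\infty]$ be any function satisfying one of the conditions*

*(i) $H(\{|f|>t\})<\infty$ for all $t>0$;*

*(ii) $H(\{Mf>t\})<\infty$ for all $t>0$.*

*Then both inequalities in (1) hold for every $0<p<\infty$, with $C=C(p,\beta)$. For $p\ge1$ one can take $C=C_\beta\,p$.*

The hypothesis of Theorem A implies (ii), so Theorem 1 contains Theorem A. Section 2 is the whole proof. Sections 3 and 4 are complements. The first reproves the other norm inequality of [4], and the second shows that the order $p$ is optimal.

The idea is to cover $\{|f|>t\}$ efficiently by balls in which this set has at most half of the content. On such a ball, the oscillation of $f$ controls $(|f|-t)_+$. We apply Chebyshev's inequality on each ball separately. Choquet integrals over different sets are never added, so no packing condition is needed.

Two ideas are borrowed. The use of rearrangements in place of good-λ inequalities follows Bennett, DeVore and Sharpley [3] and Bagby and Kurtz [1], who treat measures. The covering lemma is a variant of H. Cartan's classical covering argument, applied to a fixed, nearly optimal cover. Liokumovich, Lishak, Nabutovsky and Rotman [10] used such a fixed cover, together with a Vitali selection, to get around the non-additivity of $H$ in metric geometry.

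## 2. Proof of Theorem 1

### Elementary facts

The content $H$ is monotone and countably subadditive. Also $H(B(x,r))=r^\beta$, because comparing volumes shows that any cover of this ball has $r^d\le\sum r_i^d\le(\sum r_i^\beta)^{d/\beta}$. For $g\ge0$ and a constant $a\ge0$, the definition of the integral gives
$$
a\,H(B\cap\{g\ge a\})\le\int_Bg\,dH\quad\text{(Chebyshev)},\qquad
\langle g+a\rangle_B\le\langle g\rangle_B+a .
$$

We use the **5r-lemma** [8, Theorem 1.2]: every family of balls in $\mathbb R^d$ with bounded radii has a countable disjoint subfamily whose five-fold dilates cover the union of the family.

For $\tau>0$ define the decreasing rearrangement
$$
g^*(\tau)=\inf\{t>0:\ H(\{|g|>t\})<\tau\},\qquad\inf\emptyset=\infty .
$$
For fixed $\tau$, the section of the region $\{(t,\tau)\in(0,\infty)^2:\tau\le H(\{|g|>t\})\}$ is an interval with endpoints $0$ and $g^*(\tau)$. Integrating $pt^{p-1}$ over this region, or taking the supremum of $t\tau^{1/p}$ over it, gives
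$$
\|g\|_p^p=\int_0^\infty g^*(\tau)^p\,d\tau,\qquad
\|g\|_{p,\infty}=\sup_{\tau>0}\tau^{1/p}g^*(\tau).\tag{2}
$$

We work with the sharp function over balls,
$$
f^\#(x)=\sup_{B\ni x}\inf_{c\in\mathbb R}\langle|f-c|\rangle_B .
$$
A ball of radius $r$ lies in a cube of side $2r$, so $f^\#\le2^\beta M^\#_\beta f$. Finally, put $K=2\cdot15^\beta$.

### Step 1. A covering lemma

Call a ball $B$ *light* for a set $E$ if $H(E\cap B)\le\frac12H(B)$.

**Lemma 2.** *If $H(E)<\tau<\infty$, then $E$ is covered by countably many light balls $D_j$ such that $\sum_jH(D_j)\le K\tau$ and every ball centered outside $\bigcup_jD_j$ is light.*

*Proof.* Cover $E$ by balls $B_i$ of radii $r_i$ with $\sum r_i^\beta<\tau$, and put
$$
w(U)=\sum_{i:\,B_i\subset U}r_i^\beta .
$$
Call a radius $r$ *heavy at $x$* if $w(B(x,3r))>r^\beta/2$. Let $\rho(x)$ be the supremum of the radii heavy at $x$, or $0$ if there are none. Then $\rho\le(2\tau)^{1/\beta}$.

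If $B_i$ meets $B(x,r_i)$, then $B_i\subset B(x,3r_i)$, and so $\rho(x)\ge r_i$. This has two consequences. First, $\rho>0$ on $E$. Second, if $r>\rho(x)$, then every $B_i$ meeting $B(x,r)$ has $r_i<r$ and hence lies in $B(x,3r)$. In that case $H(E\cap B(x,r))\le w(B(x,3r))\le r^\beta/2$. Thus
$$
B(x,r)\text{ is light whenever }r>\rho(x).\tag{3}
$$

For each $x$ with $\rho(x)>0$ choose a heavy radius $r(x)>\rho(x)/2$. The 5r-lemma gives disjoint balls $B(x_j,3r(x_j))$ such that the balls $D_j=B(x_j,15r(x_j))$ cover $\{\rho>0\}\supset E$. By (3), each $D_j$ is light, and so is every ball centered outside their union. Each $B_i$ lies in at most one of the disjoint balls, so
$$
\sum_jH(D_j)=15^\beta\sum_jr(x_j)^\beta\le K\sum_jw\big(B(x_j,3r(x_j))\big)\le K\tau.\qquad\square
$$

### Step 2. A rearrangement inequality

**Proposition 3.** *If $f$ satisfies (i), then for every $\tau>0$,*
$$
(Mf)^*(5K\tau)\le12K\sum_{n\ge0}(f^\#)^*(2^n\tau).\tag{4}
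$$

*Proof.* We first show that, for every $\tau>0$,
$$
(Mf)^*(5K\tau)\le f^*(4\tau)+3\,(f^\#)^*(\tau),\tag{5}
$$
$$
f^*(2\tau)\le f^*(4\tau)+12K\,(f^\#)^*(\tau).\tag{6}
$$
We may assume that the right sides are finite. Take $t>f^*(4\tau)$ and $s>(f^\#)^*(\tau)$. The sets $E=\{|f|>t\}$ and $S=\{f^\#>s\}$ satisfy $H(E)<4\tau$ and $H(S)<\tau$. Apply Lemma 2 to $E$, obtaining balls $D_j$ with $\sum H(D_j)\le4K\tau$.

Let $B$ be light for $E$, let $c\in\mathbb R$, and put $a=(|c|-t)_+$. On $B\setminus E$ we have $|f-c|\ge a$, and $H(B\setminus E)\ge\frac12H(B)$ by subadditivity. Chebyshev's inequality gives $a\le2\langle|f-c|\rangle_B$. Since $(|f|-t)_+\le|f-c|+a$, we get $\langle(|f|-t)_+\rangle_B\le3\langle|f-c|\rangle_B$. Taking the infimum over $c$ yields
$$
\langle(|f|-t)_+\rangle_B\le3s\qquad\text{for every light ball }B\not\subset S.\tag{7}
$$

If $x\notin S\cup\bigcup_jD_j$, then (7) applies to every ball centered at $x$, so $Mf(x)\le t+3s$. Hence
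$$
H(\{Mf>t+3s\})<\tau+4K\tau\le5K\tau .
$$
Next, (7) applies to every $D_j\not\subset S$, and these balls cover $E\setminus S$. Chebyshev's inequality on each of them gives
$$
H(\{|f|>t+12Ks\})\le H(S)+\sum_{D_j\not\subset S}\frac{3s}{12Ks}H(D_j)<2\tau .
$$
Letting $t\downarrow f^*(4\tau)$ and $s\downarrow(f^\#)^*(\tau)$ proves (5) and (6).

Now apply (6) with $2\tau,4\tau,\dots,2^N\tau$ in place of $\tau$:
$$
f^*(4\tau)\le f^*(2^{N+2}\tau)+12K\sum_{n=1}^N(f^\#)^*(2^n\tau).
$$
By (i), $f^*(2^{N+2}\tau)\to0$ as $N\to\infty$. Substituting into (5) gives (4). $\square$

### Step 3. Taking norms

Replacing $\tau$ by $a\tau$ multiplies both the $L^p(0,\infty)$ norm and the weighted supremum in (2) by $a^{-1/p}$. So (4) and the triangle inequality give
$$
\|Mf\|_{p,\infty}\le\frac{12K(5K)^{1/p}}{1-2^{-1/p}}\,\|f^\#\|_{p,\infty}\qquad(0<p<\infty).
$$
For $p\ge1$ they give the same bound for $\|\cdot\|_p$. For $p<1$, the inequality $(\sum a_n)^p\le\sum a_n^p$ gives instead
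$$
\|Mf\|_p\le12K(10K)^{1/p}\|f^\#\|_p .
$$
Since $f^\#\le2^\beta M_\beta^\#f$ and $(1-2^{-1/p})^{-1}\le1+p/\log2$, this proves Theorem 1 under (i).

### Step 4. Condition (ii) implies (i)

Fix $t,R>0$ and let
$$
Z=B(0,R)\cap\{|f|>2^{\beta+1}t\}\cap\{Mf\le t\}.
$$
If a ball $B$ of radius $r$ contains a point $x\in Z$, then $B\subset B(x,2r)$, so
$$
H(Z\cap B)\le\frac1{2^{\beta+1}t}\int_{B(x,2r)}|f|\,dH\le\frac{r^\beta}2 .
$$
Summing over a cover of $Z$ and taking the infimum gives $H(Z)\le\frac12H(Z)$. Since $Z$ is bounded, $H(Z)=0$. Taking the union over $R\in\mathbb N$, we obtain
$$
H(\{|f|>2^{\beta+1}t\})\le H(\{Mf>t\}).
$$
Thus (ii) implies (i). This completes the proof of Theorem 1, and hence of Theorem A. $\blacksquare$

Step 4 also shows that (i) is necessary for either left side of (1) to be finite.

## 3. The Muckenhoupt–Wheeden inequality

Lemma 2 also gives a direct proof of [4, Theorem 1.7], the Hausdorff content version of the inequality of Muckenhoupt and Wheeden [11]. No truncation of the measure is needed.

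Let $0<\alpha<d$, put $\gamma=d-\alpha$, and let $\mu$ be a locally finite positive Borel measure. Omitting the normalizing constant of the Riesz kernel, set
$$
I_\alpha\mu(x)=\int\frac{d\mu(y)}{|x-y|^{\gamma}},\qquad
M_\alpha\mu(x)=\sup_{Q\ni x}\frac{\mu(Q)}{\ell(Q)^\gamma}.
$$

**Theorem 4** (Chen–Claros). *If $d-\alpha<\beta\le d$ and $1\le p<\infty$, then, with $C=C(d,\alpha,\beta)$,*
$$
\|I_\alpha\mu\|_p\le Cp\,\|M_\alpha\mu\|_p,\qquad
\|I_\alpha\mu\|_{p,\infty}\le Cp\,\|M_\alpha\mu\|_{p,\infty}.
$$

*Proof.* Let $q=2^{(\beta-\gamma)/2}>1$. Writing $r(B)$ for the radius of a ball $B$, put
$$
m(x)=\sup_{B\ni x}\frac{\mu(B)}{r(B)^\gamma},\qquad
a_k(x)=\frac{\mu(B(x,2^k))}{2^{k\gamma}},\qquad
N_s(x)=\#\{k\in\mathbb Z:a_k(x)>s\}.
$$
Then $m\le2^\gamma M_\alpha\mu$. Also $I_\alpha\mu\le2^\gamma\sum_ka_k$, because $|x-y|^{-\gamma}\le2^\gamma\sum_{2^k>|x-y|}2^{-k\gamma}$. We claim that, for $s,\tau>0$ and integers $n\ge0$,
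$$
H(\{m>s\})<\tau\quad\Longrightarrow\quad H(\{N_s>n\})\le15^\beta Kq^{-2n}\tau.\tag{8}
$$

Apply Lemma 2 to $E=\{m>s\}$, which contains $\{N_s>n\}$. Let $D$ be one of the resulting balls and $R$ its radius. Being light, $D$ contains a point outside $E$. Hence $\mu(B)\le s\,r(B)^\gamma$ for every ball $B\supset D$. In particular, $\mu(3D)\le s(3R)^\gamma$, and $a_k\le s$ on $D$ whenever $2^k\ge2R$.

Each $x\in D$ with $N_s(x)>n$ is therefore the center of a ball of radius $r<2^{1-n}R$ with $\mu(B(x,r))>sr^\gamma$. These balls lie in $3D$. The 5r-lemma selects disjoint ones, with radii $r_i$, such that
$$
H(D\cap\{N_s>n\})\le5^\beta\sum_ir_i^\beta
\le5^\beta(2^{1-n}R)^{\beta-\gamma}\,\frac{\mu(3D)}s
\le15^\beta q^{-2n}H(D).
$$
Summing over $D$ proves (8).

With $A=K^2/(1-q^{-1})$, we now show that
$$
(I_\alpha\mu)^*(A\tau)\le2^\gamma\sum_{n\ge0}m^*(q^n\tau).\tag{9}
$$
Assume the right side is finite, and choose a summable sequence $s_n>m^*(q^n\tau)$. By (8), the set $\bigcup_{n\ge0}\{N_{s_n}>n\}$ has content at most $15^\beta K\tau\sum_nq^{-n}<A\tau$.

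For $x$ outside this set and every $n$, at most $n$ of the numbers $a_k(x)$ exceed $s_n$. Any finite collection of them, arranged as $b_0\ge b_1\ge\cdots$, thus has $b_n\le s_n$. Hence $\sum_ka_k(x)\le\sum_ns_n$, and taking the infimum over the sequences $(s_n)$ gives (9).

Finally, take norms in (9) as in Step 3, using $(1-q^{-1/p})^{-1}\le1+p/\log q$. $\blacksquare$

## 4. The order p in Theorem 1 is optimal

Let $f(x)=\log_+(1/|x|)$. Then $H(\{f>t\})=e^{-\beta t}$, and $Mf\ge f$ off the origin by continuity. Hence
$$
\|Mf\|_p\ge\|Mf\|_{p,\infty}\ge\sup_{t>0}te^{-\beta t/p}=\frac p{e\beta}.
$$

Given a cube $Q$, put $R=\sup_{y\in Q}|y|$ and $c=\log_+(1/R)$. On $Q$ we have $0\le f(y)-c\le\log(R/|y|)$. If $R\ge2\sqrt d\,\ell(Q)$, this is at most $\log2$. Otherwise its integral over $Q$ is at most $R^\beta/\beta\le C\ell(Q)^\beta$. So $M_\beta^\#f$ is bounded.

If $|x|\ge2$, a cube that contains $x$ and meets the unit ball has side at least $|x|/(2\sqrt d)$. Taking $c=0$ and using $\int f\,dH=1/\beta$ gives $M_\beta^\#f(x)\le C|x|^{-\beta}$.

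Thus $M_\beta^\#f(x)\le C\min(1,|x|^{-\beta})$, and for $p\ge2$,
$$
\|M^\#_\beta f\|_{p,\infty}\le\|M^\#_\beta f\|_p\le C\Big(\frac p{p-1}\Big)^{1/p}\le2C,
$$
with $C=C(d,\beta)$. Both constants in (1) must therefore grow at least linearly in $p$.
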